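\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Ends with nonnegative scalar curvature]{On Ends with Nonnegative Scalar
Curvature Whose Cross-Sections Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when $[0,\infty)\times X$ has a complete invariant metric of
positive scalar curvature, for $X$ a closed manifold with a locally free torus
action of cohomogeneity two. We also show that a complete metric of positive
scalar curvature exists whenever $X$ is simply connected of dimension at least
five.
\end{abstract}
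\maketitle

\section{Introduction}

It is natural to ask which closed manifolds $X$ occur as the cross-section of an
end of nonnegative scalar curvature. That is, when does $[0,\infty)\times X$ have
a complete metric with $R\ge0$? No condition is imposed at $\{0\}\times X$, and
$R$ is allowed to tend to zero. For this reason the obstructions of Gromov and
Lawson \cite{GL83} do not apply. For instance, every flat manifold occurs.

The question was taken up by Lott \cite{Lott}. He gave a criterion that excludes
such metrics on the interiors of three-dimensional handlebodies. In higher
dimensions he constructed ends of positive scalar curvature over certain circle
bundles, and raised the question of whether there is any obstruction. He
suggested that the relevant property of $X$ is some form of almost nonnegative
scalar curvature. His examples acquire this property when their fibers are
shrunk.

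If a torus acts locally freely on $X$, then shrinking the orbits as in
\cite{Cheeger} sends the volume to zero with bounded curvature. So every such $X$
has almost nonnegative scalar curvature relative to its volume, and one might
hope to run the collapse along the end. We show that this can fail, and that in
cohomogeneity two the outcome depends only on the orbit space.

Below, a manifold with boundary is called complete if it is complete as a metric
space.

\begin{theorem}\label{T1}
Let $T=T^k$ act effectively, with finite isotropy groups, on a closed connected
manifold $X$ of dimension $k+2$. Let $T$ act on $[0,\infty)\times X$ through the
second factor. The following are equivalent.
\begin{enumerate}
\item $[0,\infty)\times X$ has a complete $T$-invariant metric with $R\ge0$.
\item $[0,\infty)\times X$ has a complete $T$-invariant metric with $R>0$.
\item The orbifold $T\backslash X$ has nonnegative Euler characteristic.
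\end{enumerate}
\end{theorem}

There is no assumption on curvature decay or volume growth, and the metric need
not be a warped product. The main assertion is that (1) implies (3) for $k\ge1$.
The construction for the converse is of the kind used in \cite{Lott}. The case
$k=0$ belongs to the handlebody problem, and we claim no priority for it.

In the other direction, there is no obstruction at all in the simply connected
case, even if the $\alpha$-invariant is nonzero.

\begin{theorem}\label{T2}
If $X$ is a closed simply connected manifold of dimension at least five, then
$[0,\infty)\times X$ has a complete metric with $R>0$.
\end{theorem}

These results fall short of a full answer. In particular, we cannot remove the
invariance assumption from Theorem \ref{T1}.

Theorem \ref{T1} is proved in Section \ref{S2}. We use the level set identity of
Stern \cite{Stern}, with boundary terms as in \cite{BS} and a potential as in
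\cite{HKKZ}. Harmonic functions on complete three-manifolds with $R\ge0$ were
used earlier in \cite{MW}. The new step is a conformal change that makes the end
parabolic. It may destroy completeness, but it leaves a gradient term in the
scalar curvature that is large enough to take the place of completeness. Theorem
\ref{T2} is proved in Section \ref{S3}. Section \ref{S4} gives two consequences
of the method that require no symmetry.

\section{Proof of Theorem \ref{T1}}\label{S2}

For a function $\varphi$ on a Riemannian manifold, put
\begin{equation}\label{2.1}
S_\varphi=R-2\Delta\varphi-|\nabla\varphi|^2,\qquad \Delta=\dv\nabla .
\end{equation}
Call a class in $H_2(Y;\Z)$ \emph{toral} if it is a sum of classes represented by
maps of spheres and tori.

\begin{proposition}\label{P1}
Let $(Y,g)$ be a complete connected oriented noncompact three-manifold with
nonempty compact boundary. Suppose that $S_\varphi\ge0$ outside of a compact set,
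for some smooth function $\varphi$. Then $[\partial Y]\in H_2(Y;\Z)$ is toral.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{L1}
There is a smooth function $\psi$ on $Y$ so that $\widehat g=e^\psi g$ has the
following properties.
\begin{enumerate}
\item $\widehat R\ge\frac14|d\psi|^2_{\widehat g}$ wherever $S_\varphi\ge0$.
\item For each compact $K\subset Y$ and each $\epsilon>0$, there is a
$\zeta\in C_c^\infty(Y)$ with $0\le\zeta\le1$, $\zeta=1$ on $K$ and
$\int_Y|d\zeta|^2_{\widehat g}\,d\vol_{\widehat g}\le\epsilon^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension three,
\begin{equation}\label{2.2}
R_{e^\sigma g}=e^{-\sigma}\left(R_g-2\Delta\sigma-\tfrac12|\nabla\sigma|^2\right).
\end{equation}
Hence $g_1=e^\varphi g$ has $R_{g_1}\ge\frac12|d\varphi|^2_{g_1}$ wherever
$S_\varphi\ge0$. In the rest of this proof, unmarked quantities refer to $g_1$.

Exhaust $Y$ by compact connected smooth domains $Y_j$, each containing a
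neighborhood of $\partial Y$. Let $v_j$ be the harmonic function on $Y_j$ that is
$1$ on $\partial Y$ and $0$ on the rest of $\partial Y_j$. Extend it by zero. The
$v_j$ increase to a smooth harmonic function $v$ with $0<v\le1$. Put
$E_j=\int|\nabla v_j|^2$. For $j<l$ we have
$\int|\nabla v_j-\nabla v_l|^2=E_j-E_l$. Thus $E_j$ is nonincreasing and
$\nabla v_j\to\nabla v$ in $L^2$.

Put $\sigma=2\log v$ and $\psi=\varphi+\sigma$, so that $\widehat g=v^2g_1$. As
$\Delta\sigma=-\frac12|\nabla\sigma|^2$, equation \eqref{2.2} gives
\begin{equation}\label{2.3}
\widehat R\ \ge\ \tfrac12|d\varphi|_{\widehat g}^2+\tfrac12|d\sigma|_{\widehat g}^2
\ \ge\ \tfrac14|d\psi|^2_{\widehat g}
\end{equation}
wherever $S_\varphi\ge0$. This proves (1).

Choose $0<s_1<\min_Kv$. Let $\eta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$
and equal to $1$ on $[s_1,1]$. Using a logarithmic cutoff, we can make
$\int_0^1s\,\eta'(s)^2\,ds$ as small as we wish. For large $j$, the function
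$\zeta=\eta(v_j)$ is smooth, has compact support and is $1$ on $K$. The flux of
$v_j$ through each of its regular level sets is $E_j$. By the coarea formula,
\begin{align}
\int|d\zeta|^2_{\widehat g}\,d\vol_{\widehat g}
&=\int v\,\eta'(v_j)^2|\nabla v_j|^2\notag\\
&\le E_1\int_0^1s\,\eta'(s)^2\,ds+\sup(\eta')^2\int(v-v_j)|\nabla v_j|^2 .
\label{2.4}
\end{align}
The functions $v-v_j$ are bounded and converge pointwise to zero, while
$|\nabla v_j|^2$ converges in $L^1$. Hence the last integral tends to zero. This
proves (2).
\end{proof}

The next lemma is a form of the identities in \cite{Stern}, \cite{BS} and
\cite{HKKZ}. We give a proof of the form that we need. Write $n$ for the outward
unit normal, $II(a,b)=\langle\nabla_an,b\rangle$ and $H=\operatorname{tr}II$.

\begin{lemma}\label{L2}
Let $P$ be a compact oriented Riemannian three-manifold whose boundary components
are divided into three sets $\partial_0,\partial_1,\partial_2$. Suppose that
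$H\ge0$ on $\partial_0\cup\partial_1$ and $H=0$ on $\partial_2$. Let
$u:P\to[0,1]$ be smooth, with $u=0$ on $\partial_0$, $u=1$ on $\partial_1$,
$\partial_nu=0$ on $\partial_2$ and $|\Delta u|\le C|\nabla u|$ for some $C$. Put
$\Sigma_t=u^{-1}(t)$. Then
\begin{equation}\label{2.5}
\int_{\{\nabla u\ne0\}}\left(R|\nabla u|-\frac23\frac{(\Delta u)^2}{|\nabla u|}\right)
\le4\pi\int_0^1\chi(\Sigma_t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$, put $s=\sqrt{|\nabla u|^2+\tau}$ and
$V_\tau=s^{-1}\left(\nabla^2u(\nabla u)-\Delta u\,\nabla u\right)$. By the Bochner
formula,
\begin{align}
\dv V_\tau={}&\left(\frac{|\nabla^2u|^2}{s}-\frac{|\nabla^2u(\nabla u)|^2}{s^3}\right)
+\frac{\Ric(\nabla u,\nabla u)-(\Delta u)^2}{s}\notag\\
&+\frac{\Delta u\;\nabla^2u(\nabla u,\nabla u)}{s^3}.\label{2.6}
\end{align}
The first term is nonnegative. The other two are bounded independently of $\tau$,
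and vanish where $\nabla u=0$.

Where $\nabla u\ne0$, put $\nu=\nabla u/|\nabla u|$ and let $K_\Sigma$ be the
Gauss curvature of the level set. The Gauss equation reads
\begin{align}
2\Ric(\nabla u,\nabla u)={}&(R-2K_\Sigma)|\nabla u|^2+2|\nabla^2u(\nu)|^2
-|\nabla^2u|^2\notag\\
&+(\Delta u)^2-2\,\Delta u\,\nabla^2u(\nu,\nu).\label{2.7}
\end{align}
Hence at such points $\dv V_\tau$ converges, as $\tau\to0$, to
\begin{equation}\label{2.8}
E=\left(\tfrac12R-K_\Sigma\right)|\nabla u|+\frac{|\nabla^2u|^2-(\Delta u)^2}{2|\nabla u|}
\ \ge\ \left(\tfrac12R-K_\Sigma\right)|\nabla u|-\frac{(\Delta u)^2}{3|\nabla u|}.
\end{equation}

On $\partial_0\cup\partial_1$ we have
$\langle V_\tau,n\rangle=-H(\partial_nu)^2/s\le0$. On $\partial_2$ we have
$\langle V_\tau,n\rangle=-II(\nabla u,\nabla u)/s$. The level sets meet
$\partial_2$ orthogonally and $\partial_2$ is minimal, so $-II(\nu,\nu)$ is the
geodesic curvature $\kappa$ of $\partial\Sigma_t$ in $\Sigma_t$. Fatou's lemma
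now gives
\begin{equation}\label{2.9}
\int_{\{\nabla u\ne0\}}E\ \le\ \int_{\partial_2}\kappa\,|\nabla u|
=\int_0^1\int_{\partial\Sigma_t}\kappa\,dt .
\end{equation}
In particular $E$, which is bounded below, is integrable. Apply the coarea
formula to the left-hand side, and use \eqref{2.8} and the Gauss--Bonnet theorem
on each regular level set. This gives \eqref{2.5}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that $[\partial Y]$ is not toral. By the completeness of $g$, there is a
smooth proper function $\rho:Y\to[0,\infty)$ with $|d\rho|_g\le1$. Take $\psi$
and $\widehat g$ from Lemma \ref{L1}. Fix a compact neighborhood $K$ of
$\partial Y$ outside of which $S_\varphi\ge0$. Alter $\widehat g$ inside $K$ so
that $\partial Y$ becomes strictly convex. From now on, unmarked quantities refer
to this metric.

Put $C_0=1+\sup_K|R|$ and choose $\epsilon>0$ with
\begin{equation}\label{2.10}
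3\,\epsilon\,C_0\vol(K)^{1/2}\le1 .
\end{equation}
Take $\zeta$ from Lemma \ref{L1}(2). As $\zeta$ is constant on $K$, we still have
$\|\nabla\zeta\|_{L^2}\le\epsilon$.

\emph{Step 1: the potential.}
Let $L$ be a large regular value of $\rho$, with $\rho<L-2$ on the support of
$\zeta$. Put $N=\rho^{-1}[0,L]$, $\partial_0=\partial Y$ and
$\partial_1=\rho^{-1}(L)$. Alter the metric on $\{\rho>L-\frac12\}$ so that
$\partial_1$ is also strictly convex. Choose $\Lambda>0$ with
$R+\frac32\Lambda^2\ge0$ on $N\cap\{\rho\ge L-1\}$. Choose a smooth function
$\ell\ge0$ on $\R$ with $|\ell'|\le1$, $\ell(x)\ge L-2-x$, and $\ell(x)=0$ for
$x\ge L-1$. Put
\begin{equation}\label{2.11}
r=\tfrac14e^{\psi/2}\ell(\rho)+\Lambda^{-1},\qquad h=\beta/r .
\end{equation}
Here $\beta:Y\to[0,1]$ is a fixed smooth function that is $0$ near $\partial Y$
and $1$ outside of $K$.

On $\{\rho\le L-1\}\setminus K$ we have $|\nabla\rho|\le e^{-\psi/2}$, so
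$|\nabla r|\le\frac14+\frac r2|\nabla\psi|$. Then
\begin{equation}\label{2.12}
2|\nabla h|\le\tfrac12h^2+h|\nabla\psi|\le\tfrac32h^2+\tfrac14|\nabla\psi|^2
\le\tfrac32h^2+R .
\end{equation}
On $\{\rho\ge L-1\}$ we have $h=\Lambda$. As $L\to\infty$, the function $h$ tends
to zero in $C^1$ on the support of $\zeta$, uniformly in $\Lambda$. We can
therefore fix $L$ so that
\begin{equation}\label{2.13}
R+\tfrac32h^2-2|\nabla h|\ \ge\ -C_0\,1_K\ \text{ on }N,\qquad
\tfrac32\|h\zeta\|_{L^2}\le\epsilon .
\end{equation}

\emph{Step 2: removing spheres.}
We use the following theorem of Meeks and Yau \cite{MY}. In a compact connected
three-manifold with strictly convex boundary, $\pi_2$ is generated as a
$\pi_1$-module by finitely many minimal spheres with disjoint images in the
interior. Each of them is either embedded or a double cover of an embedded
projective plane.

Apply this to the components of $N$, and let $\mathcal S$ be the union of the
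images. Cut $N$ along $\mathcal S$ to obtain $P$. The new boundary $\partial_2$
consists of minimal spheres. Every spherical homology class of $N$ vanishes in
\begin{equation}\label{2.14}
H_2(N,\mathcal S)\cong H_2(P,\partial_2).
\end{equation}
(A similar cutting is used in \cite{BKKS}.)

\emph{Step 3: the function $u$.}
Choose $\delta>0$ with $\frac32\delta\int_Nh^2\le1$. For a function $u$, write
$q=\sqrt{|\nabla u|^2+\delta^2}-\delta$, so that
$\max(0,|\nabla u|-\delta)\le q\le|\nabla u|$. We solve
\begin{equation}\label{2.15}
\Delta u+\tfrac32hq=0,\qquad u|_{\partial_0}=0,\quad u|_{\partial_1}=1,\quad
\partial_nu|_{\partial_2}=0
\end{equation}
on $P$, taking $u=0$ on components that meet neither $\partial_0$ nor
$\partial_1$. The equation has the form
$\Delta u+\langle b(\nabla u),\nabla u\rangle=0$, where
\[
b(\xi)=\frac{3h\,\xi}{2\left(\sqrt{|\xi|^2+\delta^2}+\delta\right)}
\]
is smooth and bounded. For $w\in C^{1,1/2}(P)$, solve the linear problem with
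coefficient $b(\nabla w)$. The solution takes values in $[0,1]$, and for each
$p<\infty$ it has a $W^{2,p}$-bound independent of $w$. The Schauder fixed point
theorem gives a solution of \eqref{2.15} with $0\le u\le1$. It is smooth by
elliptic regularity.

Multiply \eqref{2.15} by $\zeta^2u$ and integrate by parts. The boundary terms
vanish, and we obtain
\[
\int\zeta^2|\nabla u|^2\le\int\left(2|\nabla\zeta|+\tfrac32h\zeta\right)\zeta|\nabla u| .
\]
Thus $\|\zeta\nabla u\|_{L^2}\le3\epsilon$. By \eqref{2.10},
\begin{equation}\label{2.16}
C_0\int_K|\nabla u|\le1 .
\end{equation}

\emph{Step 4: the level sets.}
Let $t\in(0,1)$ be a regular value. We claim that $\chi(\Sigma_t)\le-1$. Each
boundary circle of $\Sigma_t$ bounds a disk in $\partial_2$. Attaching these
disks to a component of $\Sigma_t$ gives a closed oriented surface with a map to
$N$, which we call the capped component.

Suppose that a component $F$ is a sphere or a disk. Then its capped component is
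a sphere, so $[F]=0$ in the group \eqref{2.14}. Hence there is a component $D$ of
$P\setminus F$ that is adjacent to $F$ and does not meet
$\partial_0\cup\partial_1$. The function $u$ equals $t$ on $F$ and satisfies the
Neumann condition on the rest of the boundary of $D$. By the maximum principle
and the Hopf lemma, $u=t$ on $D$. This is impossible, since $t$ is a regular
value. So every component has $\chi\le0$.

The boundary of $\{u\le t\}$ consists of $\partial_0$, $\Sigma_t$ and part of
$\partial_2$. It follows that, up to sign and spherical classes, $[\partial Y]$
is the sum of the capped components. If every component of $\Sigma_t$ were a
torus or an annulus, then $[\partial Y]$ would be toral. So some component has
$\chi<0$, which proves the claim.

\emph{Step 5: the contradiction.}
We have $h=0$ on $\partial_0$ and $\partial_nu\ge0$ on $\partial_1$. Therefore
$\int_P\dv(h\nabla u)\ge0$, and \eqref{2.15} gives
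\begin{equation}\label{2.17}
\tfrac32\int h^2q\le\int|\nabla h||\nabla u| .
\end{equation}
Also $\frac23(\Delta u)^2\le\frac32h^2q\,|\nabla u|$. Using Step 4, Lemma
\ref{L2}, \eqref{2.17}, \eqref{2.13} and \eqref{2.16} in turn,
\begin{align}
-4\pi&\ \ge\ \int\left(R|\nabla u|-\tfrac32h^2q\right)
\ \ge\ \int\left(R|\nabla u|+\tfrac32h^2q-2|\nabla h||\nabla u|\right)\notag\\
&\ \ge\ \int\left(R+\tfrac32h^2-2|\nabla h|\right)|\nabla u|-\tfrac32\delta\int h^2
\ \ge\ -2 .\label{2.18}
\end{align}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We recall the scalar curvature of an invariant metric on a principal $T$-bundle
$M\to Y$ \cite[9.37]{Besse}. Give $Y$ the quotient metric. Let $G$ be the Gram
matrix of a fixed basis of the Lie algebra, let $\Omega$ be the curvature of the
horizontal distribution, and put $\varphi=\frac12\log\det G$. Then
\begin{equation}\label{2.19}
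R_M=S_\varphi-\tfrac14\sum_i\operatorname{tr}\left((G^{-1}\nabla_iG)^2\right)
-\tfrac14\sum_{i,j}|\Omega_{ij}|_G^2\ \le\ S_\varphi ,
\end{equation}
where $S_\varphi$ is computed on $Y$. Put $B=T\backslash X$.

Suppose that (1) holds and that $B$ has negative Euler characteristic. Then $B$
has a finite orbifold cover by a closed oriented surface $\Sigma$ of genus at
least two. The pullback of $X$ to $\Sigma$ is a finite cover of $X$ and a
principal $T$-bundle. Lift the metric to the corresponding cover of
$[0,\infty)\times X$. The quotient metric on $Y=[0,\infty)\times\Sigma$ is
complete, and $S_\varphi\ge0$ by \eqref{2.19}. Proposition \ref{P1} says that
$[\Sigma]$ is toral. However, every map from a sphere or a torus to $\Sigma$ has
degree zero. Thus (1) implies (3).

Suppose that (3) holds. Then $B$ has an orbifold metric $g_B$ of nonnegative
curvature. If $B$ is good, one can take constant curvature. If $B$ is bad, one
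can take a rotationally symmetric metric on a teardrop or spindle, or its
quotient by a reflection. Choose a connection form $\theta$ on $X$. On
$[1,\infty)\times X$, the complete invariant metric
$dt^2+t\,g_B+\epsilon^2|\theta|^2$ has
\begin{equation}\label{2.20}
R=\frac{R_B}{t}+\frac1{t^2}\left(\frac12-\frac{\epsilon^2}4\sum_{i,j}|d\theta_{ij}|^2\right),
\end{equation}
where the components are taken in a $g_B$-orthonormal frame. This is positive for
small $\epsilon$. Thus (3) implies (2), which clearly implies (1).
\end{proof}

\noindent{\bf Example:}
Let $X=\Sigma\times S^1$, with $\Sigma$ hyperbolic. The metric
$dt^2+t^{2a}g_\Sigma+t^{2b}d\theta^2$ has
\[
R=-2t^{-2a}+t^{-2}\left(1-(1-2a-b)^2-2a^2-b^2\right).
\]
For the second term to be positive we need $a<1/\sqrt2$, and for it to dominate
the first term we need $a\ge1$. No rate of collapse of the circle reconciles the
two conditions. Theorem \ref{T1} says that no other invariant metric does better.

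It follows that $\Sigma\times\R^2$ has no complete metric with $R\ge0$ that is
invariant under the rotations of $\R^2$. This should be compared with the
statement, usually attributed to \cite[Proposition 7.2]{RS}, that $N\times\R^2$
has a complete metric with $R>0$ for every closed $N$. When $N=\Sigma$, such a
metric cannot be rotationally symmetric.

\section{Proof of Theorem \ref{T2}}\label{S3}

Let $\mathcal E$ be the class of closed manifolds $Z$, not necessarily connected,
such that $[0,\infty)\times Z$ has a complete metric with $R>0$.

\begin{lemma}\label{L3}
The class $\mathcal E$ is preserved by surgeries of codimension at least three.
\end{lemma}

\begin{proof}
We first note a feature of the Gromov--Lawson construction \cite{GL80}, which
performs a surgery of codimension at least three on a compact framed sphere while
keeping $R>0$. A small tube $U$ around the sphere is replaced by a hypersurface
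in $U\times\R$, followed by a compact cap. The hypersurface ends in a product
cylinder, which can be taken as long as desired.

Let $\rho$ be a Lipschitz function on the original manifold. Pull it back to the
hypersurface, interpolate to a constant along a long cylinder, and extend by this
constant over the cap. The new values lie in the range of $\rho$ on $U$, and the
Lipschitz constant at most doubles. Take $\rho$ to be proper. It follows that a
locally finite family of disjoint surgeries can be performed so as to preserve
both completeness and $R>0$.

Now let $Z\in\mathcal E$, and let $Z'$ be the result of surgery on
$S^p\times D^m\subset Z$, with $m\ge3$. Put
$Z_0=Z\setminus(S^p\times\operatorname{int}D^m)$. For $j=1,2,\dots$, put
$I_j=[j-\frac14,j+\frac14]$ and $J_j=[j+\frac14,j+\frac34]$. In
$[0,\infty)\times Z$, perform surgery on each of the tubes
$S^p\times(D^m\times I_j)$. This inserts the pieces
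$D^{p+1}\times\partial(D^m\times I_j)$.

Each $S^p\times J_j\times D^m$ is now closed off by two copies of
$D^{p+1}\times D^m$, to form a tube $S^{p+1}\times D^m$. Perform surgery on all of
these tubes. The $j$-th one is replaced by
\[
D^{p+2}\times S^{m-1}=D^{p+1}\times J_j\times S^{m-1}.
\]
The resulting manifold contains
\[
[1,\infty)\times\left(Z_0\cup(D^{p+1}\times S^{m-1})\right)=[1,\infty)\times Z'
\]
as a closed subset. The two rounds of surgeries have codimensions $m+1$ and $m$,
so $Z'\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $n=\dim X$. A manifold with $R>0$ lies in $\mathcal E$, using the product
metric. So does a scalar-flat $n$-manifold $(Z,g_Z)$, since $dt^2+t^{2/n}g_Z$ has
scalar curvature $(1-\frac1n)t^{-2}$.

If $X$ is not spin, then it has a metric with $R>0$ \cite{GL80}. If $X$ is spin,
we choose bordism representatives as Petean does in \cite{Petean}. Let $J$ be a
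Ricci-flat spin $8$-manifold with $\widehat A(J)=1$ \cite{Joyce}. The nonzero
groups $KO_n$ are generated by the $\alpha$-invariants of the Ricci-flat spin
manifolds $J^i$, $J^i\times S^1$, $J^i\times T^2$ and $J^i\times K3$. By Stolz's
theorem \cite{Stolz}, a spin bordism class with vanishing $\alpha$-invariant is
represented by a manifold with $R>0$. Hence $X$ is spin bordant to a nonempty
$Z\in\mathcal E$.

Since $X$ is simply connected and $n\ge5$, it is obtained from $Z$ by finitely
many surgeries of codimension at least three \cite{GL80}. The theorem follows
from Lemma \ref{L3}.
\end{proof}

\section{Remarks}\label{S4}

\noindent
1. Proposition \ref{P1} also restricts minimal hypersurfaces. Let $Y$ be a
connected noncompact two-sided stable minimal hypersurface in a four-manifold $M$
with $R_M\ge0$. By \cite{FCS}, there is a positive solution of
$\Delta f+(\Ric(\nu,\nu)+|A|^2)f=0$ on $Y$. With $\varphi=\log f$, the Gauss
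equation gives
\begin{equation}\label{4.1}
S_\varphi=R_M+|A|^2+|\nabla\varphi|^2\ge0 .
\end{equation}
Hence if $Y$ is complete, it has no end diffeomorphic to $[0,\infty)\times\Sigma$
with $\Sigma$ an oriented surface of genus at least two.

\medskip\noindent
2. For $\Sigma\times S^1$, the symmetry can be traded for a pair of barriers.

\begin{proposition}\label{P2}
Let $\Sigma$ be a closed oriented surface of genus at least two. Then
$W=[0,\infty)\times\Sigma\times[-1,1]$ has no complete metric with $R\ge0$ for
which the two faces $[0,\infty)\times\Sigma\times\{\pm1\}$ have $H\ge0$.
\end{proposition}

\begin{proof}
Suppose that there is such a metric. Attach collars to the two faces, and let $t$
be the first coordinate. Consider the sets that contain the lower collar and are
disjoint from the upper collar. Let $E_j$ have least perimeter in $\{0<t<j\}$
among these sets. Comparison bounds the perimeters locally, uniformly in $j$. So
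a subsequence converges to a set $E$ that is locally perimeter minimizing in
$\{t>0\}$, under the same constraints.

By the maximum principle \cite{White}, each component of $\partial E$ either lies
in a face or is disjoint from the faces. Thus $\partial E$ is a smooth properly
embedded two-sided minimal hypersurface in $\{t>0\}$. It is stable. For a
component that lies in a face, this holds because stability can be tested on
variations of one sign.

Let $t_0>0$ be a regular value of $t$ on $\partial E$. The surface
$\partial E\cap\{t=t_0\}$ is homologous to $\Sigma$. So some component $Y$ of
$\partial E\cap\{t\ge t_0\}$ has a boundary that maps to $\Sigma$ with nonzero
degree. Then $Y$ is complete and noncompact, and $[\partial Y]$ is not toral. In
view of \eqref{4.1}, this contradicts Proposition \ref{P1}.
\end{proof}

In particular, $[0,\infty)\times\Sigma\times S^1$ has no complete metric with
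$R\ge0$ that is invariant under a single reflection of the circle.

\medskip\noindent
3. We do not know whether Theorem \ref{T1} holds for arbitrary metrics, even when
$X=\Sigma\times S^1$. One would like to apply Proposition \ref{P1} to a limit of
area-minimizing hypersurfaces that are dual to the circle. Without barriers, we
have no bound on the number of sheets of these hypersurfaces in a fixed compact
set.

\begin{thebibliography}{99}

\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer (1987).

\bibitem{BKKS} H. Bray, D. Kazaras, M. Khuri and D. Stern, Harmonic functions and
the mass of 3-dimensional asymptotically flat Riemannian manifolds, J. Geom.
Anal. 32 (2022).

\bibitem{BS} H. Bray and D. Stern, Scalar curvature and harmonic one-forms on
three-manifolds with boundary, Comm. Anal. Geom. 31 (2023).

\bibitem{Cheeger} J. Cheeger, Some examples of manifolds of nonnegative
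curvature, J. Diff. Geom. 8 (1973).

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable
minimal surfaces in 3-manifolds of non-negative scalar curvature, Comm. Pure
Appl. Math. 33 (1980).

\bibitem{GL80} M. Gromov and H. B. Lawson, The classification of simply connected
manifolds of positive scalar curvature, Ann. of Math. 111 (1980).

\bibitem{GL83} M. Gromov and H. B. Lawson, Positive scalar curvature and the
Dirac operator on complete Riemannian manifolds, Publ. Math. IH\'ES 58 (1983).

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, Rigid comparison
geometry for Riemannian bands and open incomplete manifolds, arXiv:2209.12857.

\bibitem{Joyce} D. Joyce, Compact 8-manifolds with holonomy Spin(7), Invent.
Math. 123 (1996).

\bibitem{Lott} J. Lott, Remark about scalar curvature on certain noncompact
manifolds, arXiv:2601.02726.

\bibitem{MY} W. Meeks and S.-T. Yau, Topology of three dimensional manifolds and
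the embedding problems in minimal surface theory, Ann. of Math. 112 (1980).

\bibitem{MW} O. Munteanu and J. Wang, Comparison theorems for 3D manifolds with
scalar curvature bound, Int. Math. Res. Not. (2023).

\bibitem{Petean} J. Petean, The Yamabe invariant of simply connected manifolds,
J. Reine Angew. Math. 523 (2000).

\bibitem{RS} J. Rosenberg and S. Stolz, Manifolds of positive scalar curvature,
in \emph{Algebraic Topology and its Applications}, MSRI Publ. 27, Springer
(1994).

\bibitem{Stern} D. Stern, Scalar curvature and harmonic maps to $S^1$, J. Diff.
Geom. 122 (2022).

\bibitem{Stolz} S. Stolz, Simply connected manifolds of positive scalar
curvature, Ann. of Math. 136 (1992).

\bibitem{White} B. White, The maximum principle for minimal varieties of
arbitrary codimension, Comm. Anal. Geom. 18 (2010).

\end{thebibliography}
\end{document}
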